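# Pointed Hopf actions on fields: the classification over abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Hopf algebra is *Galois-theoretical* if it acts inner faithfully on a field. We classify all finite-dimensional pointed Galois-theoretical Hopf algebras whose group of grouplikes is abelian. There is no restriction on the rank, the type of the braiding, the orders of the roots of unity, or the lifting. The answer consists of four elementary conditions on the Yetter–Drinfeld datum. Each datum satisfying them has exactly one Galois-theoretical lifting.

## 1. Introduction

Throughout, $\Bbbk$ is algebraically closed of characteristic zero.

### Previous results

Etingof and Walton proved that semisimple Galois-theoretical Hopf algebras are group algebras [EW0]. The main theorem of [EW1] is a list of pointed examples and non-examples of Cartan type. The strongest classification results I know are in the sequel [EW2], which settles the following cases:

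- rank one, and type $A_1^{\times\theta}$ with its liftings;
- coradically graded algebras of Cartan type in rank two, and liftings of types $A_2$ and $B_2$, under restrictions on the orders;
- Reshetikhin twists of small quantum groups and of their Borel parts.

In the graded case, [EW2] also reduces the problem to evaluating each defining relation of the Nichols algebra. It proposes a complete solution for abelian groups as a goal, and leaves even the graded Cartan case of higher rank open. We give the complete solution for abelian groups. Non-abelian groups are not classified here.

### The result

A *datum* $D=(G,(g_i,\chi_i)_{i\in I})$ consists of a finite abelian group $G$ and finitely many pairs $(g_i,\chi_i)\in G\times\widehat G$ with $\chi_i(g_i)\ne1$. Put
$$q_{ij}=\chi_j(g_i),\qquad q_i=q_{ii},\qquad \tilde q_{ij}=q_{ij}q_{ji},\qquad N_i=\operatorname{ord}q_i,\qquad G_S=\langle g_i:i\in S\rangle .$$
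Let $V$ have basis $(x_i)_{i\in I}$, and let $T=T(V)\#\Bbbk G$ be the Hopf algebra with
$$gx_ig^{-1}=\chi_i(g)x_i,\qquad \Delta(x_i)=x_i\otimes1+g_i\otimes x_i.$$
Call $D$ *finite* if the Nichols algebra $\mathfrak B(V)$ is finite-dimensional. This can be read off from Heckenberger's tables [H2].

A *lifting* of $D$ is a Hopf quotient $H$ of $T$ with $\operatorname{gr}H=\mathfrak B(V)\#\Bbbk G$. By Angiono's theorem [An1], every finite-dimensional pointed Hopf algebra with abelian group of grouplikes is a lifting of a finite datum. This datum is unique up to isomorphism.

Draw an arrow $i\to j$ whenever $\chi_i(g_j)\neq1$. Every vertex has a loop. Call two distinct vertices $i,j$

- **parallel**, written $i\parallel j$, if $\chi_i$ and $\chi_j$ restrict to the same faithful character of $\langle g_i,g_j\rangle$;
- **opposite** if $\chi_i\chi_j=1$, $q_iq_j=1$ and $g_ig_j\ne1$.

A *clique* is a set of pairwise parallel vertices.

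**Definition.** The datum $D$ is **admissible** if the following hold.

- **(A1)** Each $g_i$ has order $N_i$.
- **(A2)** Every subset of $I$ that induces a strongly connected directed graph and contains no opposite pair is a clique.
- **(A3)** Every vertex has at most one opposite.
- **(A4)** If $e,f$ are opposite and $e\to k$ with $k\ne e,f$, then $k\parallel e$ or $k\parallel f$.

For admissible $D$, consider the domain
$$R=\Bbbk[w_i:i\in I]/(w_ew_f-1: e,f\text{ opposite}),\qquad g\cdot w_i=\chi_i(g)w_i,$$
and the algebra map
$$\Phi:T\to R\#\Bbbk G,\qquad g\mapsto g,\qquad x_i\mapsto w_i(1-g_i).$$
Let $u(D)$ be the quotient of $T$ by the largest Hopf ideal contained in $\ker\Phi$.

**Theorem A.** *Let $D$ be a finite datum.*

1. *$D$ has a Galois-theoretical lifting if and only if it is admissible.*
2. *In that case $u(D)$ is such a lifting, and it is the only one up to isomorphism.*
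3. *The inner faithful actions of $u(D)$ on a field $L\supset\Bbbk$ are exactly the following. The group $G$ acts faithfully, and $x_i$ acts as $w_i(1-g_i)$, where $w_i\in L$ has weight $\chi_i$. Moreover $w_ew_f=1$ for opposite $e,f$, and the $w_i$ with the same pair $(g_i,\chi_i)$ are linearly independent over $\Bbbk$.*

**Corollary B.** *For a finite datum, $\mathfrak B(V)\#\Bbbk G$ is Galois-theoretical if and only if, for every strongly connected component $S$, the characters $\chi_i$ ($i\in S$) restrict to one and the same faithful character of $G_S$.*

We also answer [EW1, Question 3.5] (arXiv numbering) on quotients and semidirect products for this class.

**Corollary C.** *Let $H$ be finite-dimensional, pointed and Galois-theoretical, with $G(H)$ abelian. Then every Hopf quotient of $H$ is Galois-theoretical. So is $H\rtimes\Bbbk F$, for every finite group $F$ acting on $H$ by Hopf automorphisms.*

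Section 7 gives examples outside the earlier classifications.

The formula $x_i=w_i(1-g_i)$ comes from [EW2]. The cocycle in Section 5 is the usual linking construction; see [DT, AS, Ma]. The polynomial model there was suggested by the description of toric automorphisms in [Cox].

## 2. Facts about Nichols algebras

Fix a finite datum. Grade $T$ by $\mathbb N^I$, with $\deg x_i=\alpha_i$. For $\nu=\sum\nu_i\alpha_i$ put
$$|\nu|=\sum\nu_i,\qquad g_\nu=\prod g_i^{\nu_i},\qquad \chi_\nu=\prod\chi_i^{\nu_i},\qquad \rho(\nu)=\prod q_i^{\nu_i}.$$
Distinct vertices $i,j$ are *adjacent* if $\tilde q_{ij}\ne1$. This defines the Dynkin diagram. "Connected" refers to that diagram, and "strongly connected" refers to the arrows. Write $V_S$ for the span of the $x_i$ with $i\in S$.

Let $\mathcal I\subset T(V)$ be the Nichols ideal. Let $\mathcal I_{<n}$ be the Hopf ideal of $T$ generated by the elements of $\mathcal I$ of total degree less than $n$. For $r\in\mathcal I$ of degree $\nu$ and $n=|\nu|$,
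$$\Delta(r)\equiv r\otimes1+g_\nu\otimes r \pmod{\mathcal I_{<n}\otimes T+T\otimes\mathcal I_{<n}}.\tag{1}$$
Call $\nu$ *essential* if some such $r$ lies outside $\mathcal I_{<n}$. Every homogeneous generating set of $\mathcal I$ has an element in each essential degree.

We use four known facts.

**(F1)** The ideal $\mathcal I$ is stable under the maps $\partial_i$ defined by
$$\partial_i(x_j)=\delta_{ij},\qquad \partial_i(ab)=\partial_i(a)b+\chi_i(g_{\deg a})\,a\,\partial_i(b).$$
If $S,S'$ are disjoint and no edge joins them, then $\mathfrak B(V_{S\cup S'})$ is the braided tensor product $\mathfrak B(V_S)\otimes\mathfrak B(V_{S'})$ [Gr]. Hence an essential degree with disconnected support has the form $\alpha_i+\alpha_j$.

**(F2)** [H1] The (positive) *roots* are the degrees of the PBW generators of $\mathfrak B(V)$. There are finitely many, and each root $\beta$ satisfies $\chi_\beta(g_\beta)\ne1$. For $i\ne j$ put
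$$-a_{ij}=\min\{n\ge0: n=N_i-1\text{ or }q_i^n\tilde q_{ij}=1\},$$
and put $a_{ii}=2$. Then $\alpha_j+m\alpha_i$ is a root for $0\le m\le-a_{ij}$. The reflection $\alpha_j\mapsto\alpha_j-a_{ij}\alpha_i$ identifies the root system with that of the reflected braiding.

**(F3)** [AKM, Proposition 6.2] If $\nu$ is essential, then $(g_\nu,\chi_\nu)\ne(g_i,\chi_i)$ for all $i\in I$.

**(F4)** The following is read off from Angiono's presentation [An1, Theorem 3.1], restated in [An2, Theorem 1.6]. Let $\nu$ be essential, with at least three vertices in its support. Then one of the following holds:

- $\nu=N\beta$ for a root $\beta$ and some $N\ge2$;
- the support is a triangle and $\nu=(1,1,1)$;
- the support is a path, which can be numbered $1,2,\dots$ so that one row of the table below holds. Here $p_a=\tilde q_{a,a+1}$.

The table records only those consequences of Angiono's side conditions that we need.

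| Row | $\nu$ | Conditions |
|---|---|---|
| 1 | $(1,2,1)$ | $q_2=-1$ |
| 2 | $(1,2,1)$ | $N_2\in\{3,6\}$, $p_1^2\ne1$, $p_2^2\neq1$ |
| 3 | $(3,2,1)$ or $(2,2,1)$ | $p_2^2\ne1$ |
| 4 | $(2,3,1)$ | $q_2=-1$ |
| 5 | $(3,4,1)$ | $q_1=q_2=-1$ |
| 6 | $(1,3,1)$ | $q_2^3=1$ |
| 7 | $(1,4,1)$ | $q_2^4=1$, $p_2=q_2$ |
| 8 | $(5,3,1)$ | $N_2=9$, $p_2=q_2^{-1}$ |
| 9 | $(3,2,2)$ | none needed |
| 10 | $(1,2,3,1)$ | $q_3=-1$, $q_4=p_1^2$ |
| 11 | $(2,3,4,1)$ | $q_1=q_3=-1$, $q_2^3\ne1$ |
| 12 | $(2,5,3,1)$ | $q_2=-1$, $q_1^2q_3^3=1$ |
| 13 | $(1,2,2,1)$ | $q_2=q_3=-1$ |
| 14 | $(1,2,2,1)$ | $q_3=-1$, $q_1=q_2^2$, $p_3=q_4^{-1}=q_2^3$ |

**Lemma 2.1.** *Let $\nu$ be essential with at least three vertices in its support. Suppose $\nu_j=1$, and put $\mu=\nu-\alpha_j$. Then $\operatorname{supp}\mu$ is connected, and the following cannot all hold:*

- *(a) $\rho(\mu)=1$;*
- *(b) $\prod_i\tilde q_{ij}^{\,\mu_i}=1$;*
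- *(c) $\tilde q_{ij}\in\langle q_i\rangle$ for all $i\in\operatorname{supp}\mu$;*
- *(d) $\chi_\mu(g_\mu)=1$.*

*Proof.* By (F4), $j$ is a vertex of a triangle or an end of a path. This gives connectedness. For a triangle, (a) and (d) would force the edge not containing $j$ to have label $1$. For paths, we check each row.

- In rows 1, 6, 7 and 13, $\rho(\mu)$ equals $q_i\ne1$, where $i$ is the other end. In rows 5 and 12 it is $-1$, and in row 11 it is $q_2^3$. So (a) fails.
- In rows 2, 3 and 8, and in row 10 with $j=1$, (b) fails.
- In row 4, and in row 10 with $j=4$, (c) forces the edge at $j$ to have label $-1$. Its exponent in (b) is $3$, so (b) fails.
- In row 14 with $j=1$, we have $\rho(\mu)=q_2^{-1}\ne1$. With $j=4$, (a) and (b) give $q_2^4=q_2^6=1$. Then $q_1=1$, which is impossible.
- Row 9 has no coefficient equal to $1$. ∎

The next two lemmas are standard.

**Lemma 2.2.** *If $S\neq\emptyset$ is connected, then $\sum_{i\in S}\alpha_i$ is a root. In particular $\prod_{i\in S}\chi_i\ne1$.*

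*Proof.* Write $\operatorname{ad}_i(y)=x_iy-(g_i\cdot y)x_i$. For $k\ne i$ we have $\partial_i\operatorname{ad}_k=q_{ki}\operatorname{ad}_k\partial_i$. If $y$ has degree $\mu$ with $\mu_i=0$, then
$$\partial_i\operatorname{ad}_i(y)=\Big(1-\prod_k\tilde q_{ik}^{\,\mu_k}\Big)y.$$
Fix $i_0\in S$. Suppose $y=\operatorname{ad}_{i_m}\cdots\operatorname{ad}_{i_1}(x_{i_0})$ is nonzero in $\mathfrak B(V)$, with distinct indices. Let $i$ be a new vertex adjacent to some $i_s$, and take $s$ least. Insert $\operatorname{ad}_i$ immediately after stage $s$. Then $\partial_i$ sends the result to a nonzero multiple of $y$. By induction, there is a nonzero iterated commutator of degree $\sum_{i\in S}\alpha_i$.

This commutator lies in the algebra $K$ of coinvariants in the decomposition $\mathfrak B(V)\cong K\otimes\mathfrak B(V_{I\setminus\{i_0\}})$. Comparing Hilbert series shows that every degree of $K$ with $i_0$-coefficient $1$ is a root. ∎

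**Lemma 2.3.** *Let $H$ be a Hopf quotient of $T$ in which $G$ embeds and the $x_i$ are linearly independent. Then $\dim H\ge|G|\dim\mathfrak B(V)$, with equality exactly when $H$ is a lifting of $D$.*

*Proof.* The coradical of $H$ is $\Bbbk G$. The $x_i$ have nontrivial weights under conjugation, so they are independent modulo $\Bbbk G$. Together with $G$, they therefore generate a copy of $\mathfrak B(V)\#\Bbbk G$ in $\operatorname{gr}H$. ∎

We will use the following consequences of the definitions without comment.

- Parallel pairs and opposite pairs have arrows in both directions.
- If $i\parallel j$, then $\tilde q_{ij}=q_iq_j$. In this case $q_i=q_j$ implies $g_i=g_j$, and $q_iq_j=1$ implies $g_ig_j=1$.
- Opposite vertices are neither parallel nor adjacent, and they have the same out-neighbours.
- Under (A1), the $\chi_i$ in a clique $C$ restrict to a single faithful character $\chi_C$ of $G_C$, with $\chi_C(g_i)=q_i$.

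For the last point, note that the Sylow $p$-subgroups of the groups $\langle g_i\rangle$, $i\in C$, are pairwise nested. So each Sylow subgroup of $G_C$ lies in some $\langle g_i\rangle$.

## 3. Admissibility is necessary

Let a lifting $H$ of $D$ act inner faithfully on a field $L$. A skew-primitive element generates a Hopf ideal, so no nonzero skew-primitive element acts as zero. In particular $G$ acts faithfully. By the normal basis theorem, every weight space $L_\theta$, $\theta\in\widehat G$, is nonzero.

If an operator $\delta$ on a commutative algebra satisfies $\delta(ab)=\delta(a)b+g(a)\delta(b)$, then
$$(a-g(a))\,\delta(b)=(b-g(b))\,\delta(a).\tag{2}$$
Hence $x_i$ acts as $w_i(1-g_i)$ with $0\ne w_i\in L_{\chi_i}$. Thus
$$x_i\cdot u=(1-\theta(g_i))\,w_iu\qquad(u\in L_\theta).\tag{3}$$

Put
$$\Lambda=\Big\{\nu\in\mathbb Z^I:w^\nu=\prod w_i^{\nu_i}\in\Bbbk^\times\Big\}.$$
This subgroup is saturated, because $\Bbbk$ is algebraically closed. Also $\chi_\nu=1$ for $\nu\in\Lambda$. By (F2),
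$$\Lambda\text{ contains no nonzero multiple of a root.}\tag{4}$$

For $S\subset I$, define the *game on $S$*. Its positions are the characters $\theta$ of $G_S$. The move $i\in S$ is legal at $\theta$ if $\theta(g_i)\ne1$, and it leads to $\theta\chi_i$. The only position with no legal move is $1$. A *cycle* is a nonempty sequence of legal moves returning to its starting position. Its *content* in $\mathbb N^S$ counts the moves of each kind.

**Lemma 3.1.** *The content of a cycle lies in $\Lambda$.*

*Proof.* Since $\Lambda$ is saturated, we may repeat the cycle and assume that its content $\nu$ has $\chi_\nu=1$ on $G$. Extend the starting position to $\theta\in\widehat G$.

By (3), the corresponding word $h\in H$ acts on $L_\theta$ as multiplication by $cw^\nu$, with $c\in\Bbbk^\times$. Since $H$ is finite-dimensional, $h$ is algebraic over $\Bbbk$. Hence so is $w^\nu$, and $w^\nu\in\Bbbk^\times$. ∎

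**Lemma 3.2.**

1. *If $S$ is strongly connected and its game has no cycle, then the $\chi_i$ ($i\in S$) restrict to one faithful character of $G_S$.*
2. *If (A1) holds and every strongly connected subset of $S$ is a clique, then the game on $S$ has no cycle.*

*Proof.* (1) Since there is no cycle, some position $\theta\ne1$ has all its legal moves leading to $1$. Let $B\neq\emptyset$ be the set of these moves. Then $\chi_i=\theta^{-1}$ on $G_S$ for $i\in B$.

If $i\in B$ and $i\to j\in S$, then $\theta(g_j)\ne1$, so $j\in B$. Hence $B=S$. Every position can be played to $1$, so $\theta$ generates $\widehat{G_S}$ and is faithful.

(2) Suppose a cycle uses exactly the moves in $S'\subset S$. Choose a strongly connected component $B$ of $S'$ that receives no arrow from $S'\setminus B$. Write $\theta|_{G_B}=\chi_B^{-s}$ with $0\le s<|G_B|$. Moves outside $B$ preserve $s$, and legal moves in $B$ lower it by one. So the sequence cannot return to its start. ∎

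By (4) and Lemma 3.1, the game on a single vertex has no cycle. Lemma 3.2(1) therefore proves **(A1)**.

**Lemma 3.3.** *Let $r\in\mathcal I$ have essential degree $\nu$. Suppose its image in $H$ is nonzero and $(g_\nu,1)$-skew-primitive. Then*
$$\nu\in\Lambda,\qquad g_\nu\ne1,\qquad\rho(\nu)=1,$$
*and the game on $\operatorname{supp}\nu$ has a cycle. If the game on $S$ has a cycle, then such an $r$ exists with support in $S$.*

*Proof.* The $(g,1)$-skew-primitives of $H$ are spanned by $1-g$ and the $x_i$ with $g_i=g$. The image of $r$ has weight $\chi_\nu$, so by (F3) it equals $\lambda(1-g_\nu)\ne0$.

Apply $r$ to $L_\theta$ with $\theta(g_\nu)\ne1$. By (3), we get $w^\nu\in\Bbbk^\times$, and some sequence of moves of content $\nu$ is legal. This sequence is a cycle, since $\chi_\nu=1$.

The square of the antipode multiplies $x_i$ by $q_i^{-1}$ and fixes $\Bbbk G$. So $\rho(\nu)=1$.

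Now suppose the game on $S$ has a cycle. All powers of the corresponding word are nonzero in $H$, and high powers lie in $\mathcal I$. Among the homogeneous elements of $\mathcal I$ supported in $S$ and nonzero in $H$, choose $r$ of least total degree. Its degree is essential, and its image is skew-primitive by (1). ∎

**Lemma 3.4.** *Suppose $1\to2$ and $2\to1$, where $1,2$ are distinct and not parallel. Then they are opposite, and $w_1w_2\in\Bbbk^\times$.*

*Proof.* We first show that $\alpha_1+\alpha_2\in\Lambda$, using the game on $\{1,2\}$.

*Case 1: $\chi_1\neq\chi_2$ on $\langle g_1,g_2\rangle$.* By symmetry, assume $q_{21}\neq q_2$. By (A1), $q_{21}=q_2^{-\ell}$ with $1\le\ell\le N_2-2$. Write $\theta(g_2)=q_2^{-s}$ with $0\le s<N_2$.

At a position $\theta\ne1$, play move $1$ if $s=0$ or $\theta=\chi_2^{-1}$, and play move $2$ otherwise. These moves are legal. Move $1$ is played only when $s\le1$, so it raises $s$ by exactly $\ell$. Move $2$ lowers $s$ by one. The position $1$ is never reached, so we eventually enter a cycle. Its content is a multiple of $\alpha_1+\ell\alpha_2$. Hence
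$$\alpha_1+\ell\alpha_2\in\Lambda.\tag{5}$$

This vector is not a root, so $m:=1-a_{21}\le\ell$ and $\tilde q_{12}=q_2^{1-m}$. The quantum Serre element $\operatorname{ad}_2^m(x_1)$ is primitive in $T(V)$. Its degree is essential, since $m<N_2$.

On $L_{\chi_2^{-1}}$, every word of this element acts as zero except $x_2^mx_1$, and that word acts nontrivially. Lemma 3.3 gives $\alpha_1+m\alpha_2\in\Lambda$. By (4) and (5), $m=\ell$, and therefore $q_{12}=q_2$.

By (5), $q_1=q_{12}^{-\ell}=q_2^{-\ell}\ne q_{12}$. So the argument for (5) also applies with the indices exchanged. It gives $\ell'\alpha_1+\alpha_2\in\Lambda$ for some $\ell'\ge1$. By (4), $\ell\ell'=1$.

*Case 2: $\chi_1=\chi_2=\chi$ on $\langle g_1,g_2\rangle$.* Then $\chi$ is not faithful, so some coset of $\langle\chi\rangle$ does not contain $1$. Going once around this coset gives a cycle.

If both moves were legal at some position of the coset, Lemma 3.1 would give $\alpha_1-\alpha_2\in\Lambda$. Together with the content of the cycle, this contradicts (4). So exactly one move is legal at each position. No move is illegal at two consecutive positions, so the moves alternate. Hence $\alpha_1+\alpha_2\in\Lambda$.

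In both cases $\chi_1\chi_2=1$, and $\alpha_1+\alpha_2$ is not a root. So $1=\tilde q_{12}=(q_1q_2)^{-1}$. If $g_1g_2=1$, then $q_1=q_2=-1$ and the pair is parallel. Thus the pair is opposite. ∎

In particular, $w_ew_f\in\Bbbk^\times$ for every opposite pair $e,f$.

**Proof of (A3).** Suppose $f\ne f'$ are both opposite to $e$. Then $w_{f'}=cw_f$ with $c\in\Bbbk^\times$. Also $\chi_f=\chi_{f'}$ and $q_f=q_{f'}$. By Lemma 3.4, $f$ and $f'$ are parallel or opposite.

If they are parallel, then $g_f=g_{f'}$, and the nonzero skew-primitive $x_{f'}-cx_f$ acts as zero. If they are opposite, then $2\alpha_f\in\Lambda$. Both are impossible. ∎

**Proof of (A4).** Suppose $k$ is parallel to neither $e$ nor $f$. Both have arrows to $k$. By (A3) and Lemma 3.4, $\chi_k(g_e)=\chi_k(g_f)=1$.

In the game on $\{e,f,k\}$, there is a position $\theta$ with $\theta(g_e)\ne1$ and $(\theta\chi_e)(g_f)\ne1$. Otherwise the character group would be the union of the subgroup $\{\theta(g_e)=1\}$ and a coset of $\{\theta(g_f)=1\}$. This would force $g_e=g_f$ to have order two, contrary to $g_eg_f\ne1$.

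Multiplying $\theta$ by a power of $\chi_k$, we may assume $\theta(g_k)=1$. Write $\chi_e(g_k)=q_k^{-b}$ with $0<b<N_k$. Play $e$, then $k$ a total of $b$ times, then $f$, then $k$ a total of $N_k-b$ times. This is a cycle. Hence $N_k\alpha_k\in\Lambda$, contradicting (4). ∎

**Proof of (A2).** Let $S$ be a minimal counterexample. By Lemma 3.4, $|S|\ge3$, and any two vertices of $S$ with arrows in both directions are parallel.

By Lemma 3.2(1), the game on $S$ has a cycle. Take $\nu$ from Lemma 3.3. Minimality and Lemma 3.2(2) give $\operatorname{supp}\nu=S$. By (4), Lemma 2.2 and (F4), the Dynkin diagram of $S$ is a path from the table.

Suppose first that parallelism, together with equality, is transitive on $S$. We show by induction on length that every simple directed circuit in $S$ is a clique. This holds for length two.

A longer circuit has an arrow $u\to v$ with $u,v$ non-adjacent, since the diagram is a path. Then $v\to u$, so $u\parallel v$ and $g_ug_v=1$. The predecessor of $u$ therefore also has an arrow to $v$. Omit $u$, and apply induction and transitivity. It follows that $S$ is a clique, a contradiction.

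So by minimality $S=\{1,2,3\}$, where $1\parallel2\parallel3$ and $1,3$ are not parallel. We may assume $\chi_3(g_1)=1$. The group $\langle g_1,g_2\rangle$ is cyclic, and $\chi_3$ is faithful on $\langle g_2\rangle$. Hence $\gcd(N_1,N_2)=1$ and $\tilde q_{12}=q_1q_2\ne1$. Since the diagram is a path, $\tilde q_{23}=1$ or $\tilde q_{13}=1$.

If $\tilde q_{23}=1$, then $g_2g_3=1$ and $1=\rho(\nu)=q_1^{\nu_1}q_2^{\nu_2-\nu_3}$. By coprimality both factors equal $1$. So $g_\nu=1$, contradicting Lemma 3.3.

Thus $\tilde q_{13}=1$. Then $\chi_1(g_3)=1$ and $\gcd(N_2,N_3)=1$. The diagram is the path $1,2,3$, with $p_1=q_1q_2$ and $p_2=q_2q_3$.

From $\rho(\nu)=1$ and $g_\nu\ne1$ we get $N_2\mid\nu_2$ and $q_1^{\nu_1}=q_3^{-\nu_3}\ne1$. In particular $\gcd(N_1,N_3)>1$. Evaluating $\chi_\nu=1$ at $g_1,g_2,g_3$ gives
$$N_1\mid\nu_1+\nu_2,\qquad N_2\mid\nu_1+\nu_2+\nu_3,\qquad N_3\mid\nu_2+\nu_3.$$
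Consequently
$$N_2\mid\gcd(\nu_2,\nu_1+\nu_3),\qquad \gcd(\nu_1+\nu_2,\nu_2+\nu_3)>1.$$
The first condition excludes rows 2, 6 and 8. The second excludes rows 3, 4, 5 and 9. Row 7 is excluded because neither edge label equals $q_2$.

Only row 1 remains. For some $\zeta$ of order three,
$$(q_1,q_2,q_3)=(\zeta,-1,\zeta^{-1}),\qquad(p_1,p_2)=(-\zeta,-\zeta^{-1}).$$
Here $a_{12}=a_{32}=-2$ and $a_{21}=a_{23}=-1$, so the Cartan matrix is affine. Reflection at $1$ or $3$ preserves the labelled diagram, and reflection at $2$ replaces $\zeta$ by $\zeta^{-1}$. All iterated reflections therefore have the same affine Cartan matrix. So there are infinitely many roots, contradicting (F2). ∎

## 4. The structure of admissible data

Now let $D$ be any finite admissible datum. Call a vertex $e$ *linked* if it has an opposite, denoted $e^*$. Let $J$ be the set of linked vertices. A *class* is a connected component of the graph of parallelism.

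**Lemma 4.1.** *Every class is either a clique or a **cone**. A cone is a set $\{e,e^*\}\sqcup K$, where $K$ is a nonempty clique of unlinked vertices, each parallel to both $e$ and $e^*$. In a cone, all $g_k$ ($k\in K$) equal the same involution $h$.*

*Proof.* By (A2), two distinct vertices parallel to a third are parallel or opposite. So a class that is not a clique contains $e\parallel k\parallel f$ with $f=e^*$.

We have $q_k=\chi_e(g_k)=\chi_f(g_k)$, so $q_k=-1$. Also $q_e\ne-1$, since otherwise $g_e=g_k=g_f$ and $g_eg_f=1$.

Suppose $k$ has an opposite $l$. The characters $\chi_k,\chi_l$ take values $q_e^{\pm1}$ at $g_e,g_f$. The characters $\chi_e,\chi_f$ take values $\pm1$ at $g_k,g_l$. So $\{e,f,k,l\}$ is connected, contradicting Lemma 2.2.

Let $K$ be the set of vertices parallel to both $e$ and $f$. We have shown that its members are unlinked and have $q_k=-1$. By the first sentence of the proof, $K$ is a clique. By the same sentence, any vertex other than $e,f$ that is parallel to a member of $\{e,f\}\cup K$ lies in $K$. ∎

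For a cone $C$, let $\chi_C$ be the common restriction to $G_C$ of the $\chi_k$, $k\in K$. Then for every class $C$ we have $\chi_C(g_i)=q_i$ for all $i\in C$.

**Lemma 4.2.** *Form a graph whose vertices are the classes that are cliques, with one edge for each opposite pair not in a cone. This graph is a disjoint union of paths. There is a partition $J=J_+\sqcup J_-$ such that $J_+^*=J_-$ and no vertex of $J_+$ is adjacent to a vertex of $J_-$.*

*Proof.* If $e^*$ lies in a clique, then $e$ has an arrow to every vertex of that clique. A circuit in the graph, including a double edge, would therefore give a directed circuit through distinct classes with no opposite pair. This contradicts (A2). So the graph is a forest.

Let $e,e'$ be distinct linked vertices in one clique. Then $e^*\to e'$, while $e'\not\to e^*$ by (A4) and the forest property. So $e^*$ is adjacent to $e'$, and likewise $e'^*$ is adjacent to $e$.

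If $e,e'$ were adjacent, these four vertices would form a connected set. If a clique had three linked vertices, they and their opposites would form a connected set. Both contradict Lemma 2.2. Thus the forest is a union of paths, and linked vertices in the same class are non-adjacent.

Orient each path. Put $e$ in $J_+$ if its edge points away from its class, and in $J_-$ otherwise. Give the two linked vertices of a cone different signs. Then distinct linked vertices in one class always have different signs.

Let $i,j\in J$ be adjacent, say with $i\to j$. By (A4) and the above, $j$ is in the class of $i^*$ and $j\neq i^*$. So $i$ and $j$ have the same sign. ∎

From now on, *component* means strongly connected component of $I$. Components are unions of classes. Order them totally so that no arrow goes upward.

**Lemma 4.3.** *Suppose $i\to j$.*

1. *If $i$ is linked, then $j$ is in the class of $i$ or of $i^*$. In particular, a linked vertex is adjacent to no vertex of a lower component.*
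2. *If $i$ is unlinked, then $j$ is in the class of $i$ or in a lower component.*

*Proof.* Part (1) is (A4).

For (2), call an arrow *external* if it starts at an unlinked vertex and leaves its class. Suppose some closed walk contains an external arrow, and take a shortest one. By (A2) it contains an opposite pair $e,f$. Write it as
$$e\to a\rightsquigarrow f\to b\rightsquigarrow e.$$
Since $e$ and $f$ have the same out-neighbours, $e\to b\rightsquigarrow e$ and $f\to a\rightsquigarrow f$ are shorter closed walks. One of them contains the external arrow, a contradiction. ∎

## 5. Admissibility is sufficient

For opposite $e,f$ we have $q_{fe}=q_e$ and $q_{ef}=q_e^{-1}$. Direct multiplication gives
$$w_f(1-g_f)w_e(1-g_e)-q_e\,w_e(1-g_e)w_f(1-g_f)=(1-q_e)\,w_ew_f\,(1-g_eg_f).\tag{6}$$
Hence $\Phi$ kills the skew-primitive element
$$x_fx_e-q_ex_ex_f-(1-q_e)(1-g_eg_f).\tag{7}$$

**Proposition 5.1.** *Let $D$ be finite and admissible. Then $\ker\Phi$ contains a Hopf ideal modulo which every homogeneous $r\in\mathcal I$ is congruent to an element of lower total degree. If there are no opposite pairs, then $\Phi(\mathcal I)=0$.*

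### Step 1: separating the classes

Let $\widetilde G=\prod_CG_C$, the product over all classes. Regard $g_i$ as an element of the factor belonging to its class. Pull back $\chi_i$ along the multiplication map $\widetilde G\to G$. The braiding is unchanged. We keep the same classes, the same pairs $e,e^*$ and the same ring $R$.

The Hopf map $T(V)\#\Bbbk\widetilde G\to T$ is compatible with $\Phi$. The image of a Hopf ideal under this map generates a Hopf ideal. So it suffices to prove the proposition over $\widetilde G$. Assume from now on that $G=\prod_CG_C$.

### Step 2: a commutative model

For each class $C$ we define an algebra $P_C$, generated by a space $W_C$, with a faithful action of $G_C$.

If $C$ is a clique, put $P_C=\Bbbk[z_C]$ and $W_C=\Bbbk z_C$, where $z_C$ has weight $\chi_C^{-1}$.

If $C=\{e,f\}\sqcup K$ is a cone, put
$$P_C=\Bbbk[y^2,yz,z^2],\qquad W_C=\operatorname{span}(y^2,yz,z^2),\qquad z_C=yz.$$
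Give $yz$ the weight $\chi_C^{-1}$, and give $y/z$ the weight $\chi_e|_{G_C}$. Then $g_e$ fixes $y^2$, $g_f$ fixes $z^2$, and $h$ fixes both.

To check faithfulness, suppose $g=g_e^ag_f^bh^c$ acts trivially. Its action on $z^2$ gives $q_e^{2a}=1$. So $g_e^a\in\langle h\rangle$, because $\langle g_e,h\rangle$ is cyclic. Likewise $g_f^b\in\langle h\rangle$. Since $h(yz)=-yz$, we get $g=1$.

Now take a $G$-invariant variable $c_i$ for each unlinked $i$, and put
$$P=\Bbbk[c_i:i\notin J]\otimes\bigotimes_CP_C.$$
Define $w_i\in\operatorname{Frac}P$ as follows.

- If $e$ is linked and lies in a clique $C$, and $e^*\in C'$, put $w_e=z_{C'}/z_C$.
- For the linked vertices of a cone, put $w_e=y/z$ and $w_f=z/y$.
- If $i\in C$ is unlinked, put $w_i=c_im_i/z_C$. Here $m_i$ is a monomial in the algebras $P_{C'}$ of lower components, chosen so that $w_i$ has weight $\chi_i$.

The monomial $m_i$ exists by Lemma 4.3(2), since faithfulness makes every character of $G_{C'}$ the weight of a monomial in $P_{C'}$. The linked $w_i$ have the correct weights by Lemma 4.3(1).

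The $w_i$ with $i\notin J_-$ are multiplicatively independent Laurent monomials, by Lemma 4.2. So $R$ embeds equivariantly in $\operatorname{Frac}P$. By Dedekind's lemma, $R\#\Bbbk G$ acts faithfully on $\operatorname{Frac}P$. Through $\Phi$, this field is a $T$-module algebra.

Fix a component $\Gamma$. Put $W=\bigoplus_{C\subset\Gamma}W_C$. Let $P'$ be the subalgebra generated by all the $c_i$ and by the $P_C$ of lower components. Both are $G$-stable. The definitions and the skew Leibniz rule give the following properties.

- **(M1)** The operator $x_i$ kills $W_C$ unless $i\in C$.
- **(M2)** Every $x_i$ preserves $P'$, and $x_i$ kills $P'$ for $i\in\Gamma$.
- **(M3)** For $i\in\Gamma$, we have $x_iW\subset W$ if $i$ is linked, and $x_iW\subset P'$ if $i$ is unlinked.

### Step 3: the deformed relations

Consider the algebra generated by the $x_i$, $i\in J$, with relations
$$x_fx_e=q_{fe}x_ex_f+\delta_{f,e^*}(1-q_e)\qquad(e\in J_+,\ f\in J_-).$$
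These rewriting rules have no overlaps. So as a vector space the algebra is $T(V_{J_+})\otimes T(V_{J_-})$.

Moving $x_{e^*}$ past a homogeneous $a\in T(V_{J_+})$ produces the extra term $(1-q_e)\partial_e(a)$. Moving $x_e$ past a homogeneous $b\in T(V_{J_-})$ produces a multiple of $\partial_{e^*}(b)$. These formulas use $\chi_e\chi_{e^*}=1$ and the absence of edges between $J_+$ and $J_-$.

By (F1), dividing by the two Nichols ideals gives an algebra $E$ with underlying space $\mathfrak B(V_{J_+})\otimes\mathfrak B(V_{J_-})$.

Put $A=\mathfrak B(V_J)\#\Bbbk G$. The formulas $x_i\mapsto x_i\otimes1+g_i\otimes x_i$ and $g\mapsto g\otimes g$ make $E\#\Bbbk G$ a right $A$-comodule algebra. The identification of vector spaces $\gamma:A\to E\#\Bbbk G$ is colinear. It is convolution invertible, because it sends grouplikes to units.

By the theory of cleft extensions [Mo, Chapter 7], there is a Hopf 2-cocycle $\sigma$ on $A$ with
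$$\gamma(a)\gamma(b)=\sigma(a_{(1)},b_{(1)})\,\gamma(a_{(2)}b_{(2)}).$$
Put $\Omega=\sum_{e\in J_+}\mathbb N(\alpha_e+\alpha_{e^*})$. The relations of $E$ give:

- $\sigma(g,a)=\sigma(a,g)=\varepsilon(a)$ for $g\in G$;
- $\sigma(a,b)=0$ for homogeneous $a,b$ unless $\deg a+\deg b\in\Omega$;
- $\sigma(x_{e^*},x_e)=1-q_e$ and $\sigma(x_e,x_{e^*})=0$ for $e\in J_+$.

The first two properties also hold for $\sigma^{-1}$.

Pull $\sigma$ back along $T\to\mathfrak B(V)\#\Bbbk G\to A$, where the second map kills the unlinked generators. Let $T^\sigma$ be the resulting cocycle deformation. Its coalgebra is that of $T$. On homogeneous elements, its product differs from that of $T$ by terms whose degree is lower by a nonzero element of $\Omega$.

The Hopf map $\psi:T\to T^\sigma$ fixing $G$ and the $x_i$ is therefore unitriangular, hence bijective. For $r$ of degree $\nu$,
$$\tilde r:=\psi^{-1}(r)\in r+\bigoplus_{0\ne\eta\in\Omega}T_{\nu-\eta}.\tag{8}$$
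In particular, $\tilde r=r$ if $\operatorname{supp}\nu$ contains no opposite pair. For $r=x_fx_e-q_ex_ex_f$ with $e\in J_+$ and $f=e^*$, the element $\tilde r$ is (7).

The cocycle factors through $\mathfrak B(V)\#\Bbbk G$. So $\mathcal I\#\Bbbk G$ and each $\mathcal I_{<n}$ are also Hopf ideals of $T^\sigma$. By induction on degree, $\mathcal I_{<n}$ has the same generators for the deformed product.

It remains to show that $\Phi(\tilde r)=0$ for all $r\in\mathcal I$. Then $\psi^{-1}(\mathcal I\#\Bbbk G)$ is the required Hopf ideal.

### Step 4: the deformed relations act as zero

Suppose not. Choose a homogeneous $r\in\mathcal I$, of degree $\nu$, with $\delta:=\Phi(\tilde r)\ne0$ and $n=|\nu|$ least. Then $\Phi\psi^{-1}$ kills $\mathcal I_{<n}$, so $\nu$ is essential. By (1),
$$\delta(ab)=\delta(a)b+g_\nu(a)\delta(b)\qquad(a,b\in\operatorname{Frac}P).$$
Put $S=\operatorname{supp}\nu$.

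We run the argument below first for data with $J=\emptyset$. Once that case is proved, it applies to the restriction of our datum to any set containing no opposite pair. Indeed, every strongly connected subset of such a set is a clique, also over $\widetilde G$. So we may assume:
$$\text{either } J=\emptyset,\text{ or } S \text{ contains an opposite pair.}\tag{9}$$
In the second case $S$ is connected. Otherwise (F1) would make $\tilde r$ a multiple of (7), which $\Phi$ kills.

Let $\Gamma$ be the highest component meeting $S$, and take $W,P'$ as in Step 2.

*The set $S\cap\Gamma$ contains an unlinked vertex $j$.* Otherwise $J\neq\emptyset$, and connectedness together with Lemma 4.3(1) gives $S\subset J$. But by Lemma 4.2 a connected subset of $J$ contains no opposite pair. This contradicts (9).

*This vertex is unique, and $\nu_j=1$.* By (8), every word of $\tilde r$ has its letters in $S$, and contains each unlinked letter $x_i$ exactly $\nu_i$ times. By (M1) and (M2), $\delta$ kills $P'$ and the spaces $W_C$ of higher components. Since $\delta$ is a nonzero skew derivation, $\delta(W)\ne0$. By (M1)–(M3), any word with two unlinked letters from $\Gamma$ kills $W$. The claim follows.

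Put $\mu=\nu-\alpha_j$, which is nonzero.

*The support of $\mu$ lies in lower components.* This support is connected, by Lemma 2.1 if $|S|\ge3$ and trivially if $|S|=2$. Its vertices in $\Gamma$ are linked. If it had any such vertex, Lemma 4.3(1) would give $\operatorname{supp}\mu\subset J$. By (9) it would also contain an opposite pair, contradicting Lemma 4.2.

*We have $g_\mu=1$.* Since $\delta\ne0$ and $\delta(P')=0$, identity (2) shows that $g_\nu$ fixes $P'$. So does $g_j$, and hence so does $g_\mu$. But $g_\mu$ lies in the product of the $G_C$ of lower components, which acts faithfully on $P'$.

We now check the conditions of Lemma 2.1. The character $\prod_C\chi_C$ of $G$ sends $g_i$ to $q_i$, so $g_\mu=1$ gives (a). It also gives (d). For $i\in\operatorname{supp}\mu$ there is no arrow $i\to j$, so $\tilde q_{ij}=\chi_j(g_i)$. This gives (b), and with (A1) it gives (c). Lemma 2.1 therefore forces $|S|=2$.

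Thus $\mu=m\alpha_i$ with $m>0$ and $N_i\mid m$, and $\tilde r=r$. By (M1), the only word of degree $\nu$ that can act nontrivially on $W$ is $x_i^mx_j$. But
$$\Phi(x_i^{N_i})=w_i^{N_i}\prod_{s=0}^{N_i-1}(1-q_i^sg_i)=w_i^{N_i}(1-g_i^{N_i})=0.$$
So $\delta(W)=0$, a contradiction. This proves Proposition 5.1. ∎

## 6. Proofs of the main statements

**Proof of Theorem A.** Let $D$ be admissible. Proposition 5.1 gives
$$\dim u(D)\le|G|\dim\mathfrak B(V).$$
Take any $L$ and $(w_i)$ as in part (3). Such data exist: take $L=\operatorname{Frac}(R\otimes\operatorname{Sym}U)$ for a faithful $G$-module $U$.

Then $T$ acts on $L$ through $\Phi$, so $u(D)$ acts on $L$. The operators $x_i$ are linearly independent, by Dedekind's lemma and the hypothesis on the $w_i$. By Lemma 2.3, the inner faithful quotient of this action has dimension at least $|G|\dim\mathfrak B(V)$. So this quotient is $u(D)$ itself, and $u(D)$ is a Galois-theoretical lifting.

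Conversely, let a lifting $H$ act inner faithfully on a field $L$. By Section 3, $D$ is admissible and $w_ew_f\in\Bbbk^\times$ for opposite pairs. By (A3), we can rescale the generators so that $w_ew_f=1$.

The Hopf ideal defining $u(D)$ then annihilates $L$, so its image in $H$ is zero. Thus $H$ is a quotient of $u(D)$. The dimensions agree, so $H\cong u(D)$.

Finally, in any inner faithful action of $u(D)$, formulas (6) and (7) force $w_ew_f=1$. The independence condition holds because no nonzero skew-primitive acts as zero. This completes part (3). ∎

**Proof of Corollary B.** The stated condition says exactly that $D$ is admissible and has no opposite pair. In that case $u(D)=\mathfrak B(V)\#\Bbbk G$, by Proposition 5.1 and Theorem A.

Conversely, suppose $\mathfrak B(V)\#\Bbbk G$ is Galois-theoretical. Then $D$ is admissible. An opposite pair would satisfy $x_fx_e=q_ex_ex_f$, contradicting (6). ∎

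**Proof of Corollary C.** Write $H=u(D)$, acting inner faithfully on $L$.

*Quotients.* Let $\pi:H\to H'$ be a Hopf surjection, and put $N=\ker(\pi|_G)$. Choose $S\subset I$ so that the $\pi(x_i)$, $i\in S$, form a basis of $\pi(V)$. Then $\chi_i|_N=1$ for $i\in S$.

The restricted datum $D_S$ is admissible. The Hopf ideal defining $u(D_S)$ annihilates $L$, so it vanishes in $H$. Hence $H'$ is a quotient of
$$H''=u(D_S)/(g-1:g\in N).$$
Since $N$ is central in $u(D_S)$, we have $\dim H''=|G/N|\dim\mathfrak B(V_S)$. Lemma 2.3 gives $H'=H''$.

This algebra acts on $L^N$. That field contains the $w_i$, $i\in S$, and $G/N$ acts faithfully on it. By Lemma 2.3 again, the action is inner faithful.

*Semidirect products.* The group $F$ acts on $G$. It also acts on $V$, which is the sum of the nontrivial weight spaces among the $(g,1)$-skew-primitives, $g\in G$. So $G\rtimes F$ acts on $\operatorname{Sym}V=\Bbbk[w_i:i\in I]$.

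By (A1) and (A3), a linked $x_e$ is the only generator with its pair $(g_e,\chi_e)$. So an element of $F$ sends an opposite pair $x_e,x_f$ to $ax_{e'},bx_{f'}$, with $e',f'$ opposite. Since (7) vanishes in $H$, we get $ab=1$. Thus the action descends to $R$, and $\Phi$ is $F$-equivariant.

Let $U$ be a faithful $(G\rtimes F)$-module. Then $H\rtimes\Bbbk F$ acts on $\operatorname{Frac}(R\otimes\operatorname{Sym}U)$, and $H$ acts inner faithfully.

A nonzero Hopf ideal of $H\rtimes\Bbbk F$ contains a nonzero $(g,1)$-skew-primitive [Mo, Corollary 5.4.7]. That element lies in $H$ if $g\in G$, and is a multiple of $1-g$ otherwise. In neither case does it act as zero. So the action is inner faithful. ∎

## 7. Examples

**Diagrams of arbitrary rank, including non-Cartan types.** Take a diagram from [H2] whose labels are roots of unity. Suppose it has an acyclic orientation such that $\tilde q_{ij}\in\langle q_j\rangle$ for every edge $i\to j$.

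Let $G=\prod_i\mathbb Z/N_i$, with generators $g_i$. Put $\chi_i(g_i)=q_i$, put $\chi_i(g_j)=\tilde q_{ij}$ for each edge $i\to j$, and put $\chi_i(g_j)=1$ otherwise. By Corollary B, $\mathfrak B(V)\#\Bbbk G$ is Galois-theoretical.

Such an orientation exists on every tree with at most one non-Cartan vertex: orient the edges away from that vertex. This covers all Cartan types, including those at roots of unity of even order. It also covers the distinguished diagrams of the super types $\mathfrak{sl}(m|n)$, $\mathfrak{osp}(m|2n)$, $D(2,1;\alpha)$, $F(4)$ and $G(3)$.

**A nontrivial lifting of connected Cartan type.** Let $\zeta$ have order three. Let $G=\langle a,b\rangle\cong(\mathbb Z/3)^2$ act on $\Bbbk[y,z]$, where $a$ multiplies $y$ by $\zeta^{-1}$ and $b$ multiplies $z$ by $\zeta$. Take
$$x_1=\tfrac yz(1-b),\qquad x_2=\tfrac1y(1-a),\qquad x_3=\tfrac zy(1-a).$$
Here $2\parallel3$, the vertices $1,3$ are opposite, and the datum is admissible. The vertex labels are $(\zeta^2,\zeta,\zeta)$, and both edge labels are $\zeta^{-1}$.

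So $u(D)$ is a nontrivial Galois-theoretical lifting of type $B_3$, of dimension $3^{11}$. By contrast, in the cases of types $A_2$ and $B_2$ treated in [EW2], every Galois-theoretical lifting is trivial.

**A cone.** Let $\xi^2=-1$. Let $a$ multiply $z$ by $\xi^{-1}$, and let $b$ multiply $y$ by $\xi$. On $\Bbbk[y^2,yz,z^2]$ they generate a group of order $8$. Take
$$x_1=\tfrac yz(1-a),\qquad x_2=\tfrac1{yz}(1-a^2),\qquad x_3=\tfrac zy(1-b).$$
Here $1\parallel2\parallel3$, and $1,3$ are opposite. We obtain a nontrivial Galois-theoretical lifting of type $\mathfrak{sl}(2|2)$, of dimension $2^{11}$. So both cases of Lemma 4.1 occur.
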